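\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathscr G}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H_N}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{Id}}

\title{A short proof of the Bernstein--von Mises theorem for non-linear
inverse problems with Gaussian process priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the semi-parametric Bernstein--von Mises theorem of
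Monard, Nickl and Paternain for non-linear regression with Gaussian process
priors. The remainder in the likelihood expansion is bounded on posterior
average by Jensen's inequality, so that no empirical process theory is needed.
The metric entropy hypotheses are dropped and convergence holds in total
variation. The two original applications, to a Schr\"odinger equation and to
non-Abelian $X$-ray transforms, are also proved. For the second, the Fisher
information operator is inverted by lifting it from the disk to an elliptic
operator on the three-sphere. This removes the assumption that the true matrix
field has compact support.
\end{abstract}

\section{Introduction}

Many inverse problems for partial differential equations (PDEs) ask for a
function $\theta$ given regression data
\begin{equation}\label{model}
Y_i=\G(\theta)(X_i)+\varepsilon_i,\qquad i=1,\dots,N,
\end{equation}
with a non-linear forward map $\G$, random design points $X_i$ and Gaussian
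noise $\varepsilon_i$. A Gaussian process prior for $\theta$ yields a posterior
distribution, and with it error bars for linear functionals
$\langle\theta,\psi\rangle$. Monard, Nickl and Paternain \cite{MNP} showed that
these error bars are asymptotically valid. Their main result
\cite[Theorems 3.7 and 3.8]{MNP} is a Bernstein--von Mises (BvM) theorem: if the
posterior contracts fast enough about the true parameter $\theta_0$, and if the
information equation $\I^*\I h=\psi$ for the linearisation $\I$ of $\G$ has a
sufficiently regular solution $h$, then the posterior law of
$\langle\theta,\psi\rangle$ is asymptotically normal about its mean, with
variance $\|\I h\|_2^2/N$, and the mean has the same fluctuations about the
truth. We give a short proof of this theorem under a subset of its hypotheses.

The proof in \cite{MNP} follows the scheme of Castillo and Rousseau \cite{CR15}.
The likelihood ratio for the shift $\theta\mapsto\theta-th/\sqrt N$ is expanded
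\emph{uniformly} over an infinite-dimensional set, which takes two chaining
bounds for empirical processes. Posterior Laplace transforms are then shown to
converge, and a further argument with subsequences and Skorohod representations
treats the posterior mean. Later work on inverse problems \cite{N23,N24,GW26}
also relies on uniform expansions. Rosa \cite{R26} has recently replaced Laplace
transforms by Stein's method, obtaining a bound in terms of posterior averages
of a remainder. His setting is a differentiable model of finite, possibly
growing, dimension, and the remainder is left to be estimated in each
application. It does not cover the theorem of \cite{MNP}, where the prior is
infinite-dimensional and $\G$ need only be differentiable at $\theta_0$.

We keep the shift and the Cameron--Martin formula from \cite{C12,CR15,MNP}, and
replace the remaining steps by two observations. First, the remainder need only
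be small \emph{on posterior average}. By Jensen's inequality such an average is
controlled by an exponential moment at \emph{fixed} $\theta$, where the
remainder is a sum of independent variables. Second, integrating the shift
identity over $t$ gives an exact formula for the posterior law of the
functional as a perturbed Gaussian, from which convergence in total variation
can be read off. Both devices have precedents. The inequality we use combines
the Donsker--Varadhan bound with Barron's bound on the marginal likelihood
\cite{B98}, as is familiar from information-theoretic proofs of posterior
contraction \cite{Z06} and from bounds on selection bias \cite{RZ16}. The
integrated identity is a relative of Chen's formula for marginal posterior
densities \cite{Ch94}. Our contribution is to show that together they prove the
BvM theorem. The whole argument is in Section \ref{proof}. Beyond elementary
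measure theory it uses only the Cameron--Martin and central limit theorems.

We also prove the two PDE theorems of \cite{MNP}. For non-Abelian $X$-ray
transforms the main analytical task is to invert $\I^*\I$ on functions that are
smooth up to the boundary of the disk. This is done in \cite[Section 6]{MNP} by
perturbing the unattenuated case \cite{M20} in a scale of Sobolev spaces that
degenerate at the boundary, and it requires $\theta_0$ to have compact support.
We show that $\I^*\I$ is the restriction to circle-invariant functions of an
ordinary elliptic operator on $S^3$, so that no boundary analysis is needed and
any smooth $\theta_0$ is allowed. As in \cite{MNP}, the applications take
posterior contraction, stability estimates and injectivity from the earlier
papers \cite{GN20,MNP19,PSU12}. No result of \cite{MNP} is used in any proof.

Section \ref{pde} states the results for the PDE models and Section
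\ref{general} the general theorem. They are proved in Sections \ref{examples}
and \ref{proof}, respectively, and Section \ref{xray} inverts the information
operator of the $X$-ray problem. We write $\|\cdot\|_p$ for $L^p$-norms,
$\langle\cdot,\cdot\rangle$ for $L^2$-inner products, and $C^\beta$, $H^s$ for
the H\"older and Sobolev spaces. Smooth functions on a domain are smooth up to
its boundary. The total variation distance is
$d_{TV}(P,Q)=\sup_A(Q(A)-P(A))$.

\section{Main results for the two PDE models}\label{pde}

\subsection{Observations, prior and posterior}

Let $(\X,\lambda)$ be a probability space, $(\mathcal Z,\zeta)$ a finite measure
space, and $V,W$ finite-dimensional Euclidean spaces. The parameter space
$\Theta$ is a measurable linear subspace of $L^\infty(\mathcal Z,W)$, and
$\G:\Theta\to L^2_\lambda(\X,V)$ is such that $\G(\theta)(x)$ is jointly
measurable. In \eqref{model} the variables $X_i\sim\lambda$ and
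$\varepsilon_i\sim N(0,I_V)$ are all independent. A noise level $\sigma\ne1$ is
reduced to this case by rescaling the inner product of $V$, which multiplies the
limiting variances below by $\sigma^2$.

The data $D_N=(Y_i,X_i)_{i\le N}$ have law $P^N_\theta$, with expectation
$E^N_\theta$. The symbols $o_P$, $O_P$ and $\to^d$ refer to $P^N_{\theta_0}$ for
a fixed $\theta_0\in\Theta$. A prior $\Pi$ on $\Theta$ has posterior
\[
d\Pi(\theta|D_N)\propto e^{\ell_N(\theta)}d\Pi(\theta),\qquad
\ell_N(\theta)=-\frac12\sum_{i\le N}|Y_i-\G(\theta)(X_i)|_V^2,
\]
with mean $\bar\theta_N=E^\Pi[\theta|D_N]$. Only the numbers
$\langle\bar\theta_N,\psi\rangle=E^\Pi[\langle\theta,\psi\rangle|D_N]$ will
matter. With $\mathcal L(\cdot|D_N)$ denoting the law under the posterior, our
limit theorems take the form
\begin{equation}\label{bvm}
\begin{gathered}
d_{TV}\Big(\mathcal L\big(\sqrt N\langle\theta-\bar\theta_N,\psi\rangle\,\big|\,D_N\big),\,N(0,v)\Big)=o_P(1),\\
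\sqrt N\langle\bar\theta_N-\theta_0,\psi\rangle\to^d N(0,v).
\end{gathered}
\end{equation}

\subsection{Rescaled Gaussian process priors}

In both examples $\mathcal Z$ is a bounded smooth domain in $\R^d$. For an
integer $\alpha>d/2$ let $\theta'$ be a Whittle--Mat\'ern process on
$\mathcal Z$, with independent coordinates if $\dim W>1$. Its reproducing kernel
Hilbert space (RKHS) is $H^\alpha$ and its paths lie in $C^\beta$ for all
$\beta<\alpha-d/2$. As in \cite{MNP}, the prior $\Pi_N$ is the law of
\begin{equation}\label{prior}
\theta=\frac{\theta'}{\sqrt N\delta_N},\qquad \delta_N=N^{-\alpha/(2\alpha+d)}.
\end{equation}

\subsection{Gaussian approximation for the Schr\"odinger equation}

Let $\X=\mathcal Z$ carry normalised Lebesgue measure and let $V=W=\R$. For a
potential $f\ge0$ put $\mathbb S_f=\frac12\Delta-f$, and let $u_f$ solve
$\mathbb S_fu_f=0$ in $\X$ with fixed smooth, strictly positive boundary values.
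Let $\phi:\R\to(f_{\min},\infty)$, $f_{\min}\ge0$, be a regular link function,
that is, a smooth bijection with $\phi'>0$ whose derivatives of every positive
order are bounded. The forward map is $\G(\theta)=u_{\phi\circ\theta}$, defined
on $\Theta=C^\beta(\X)$ for some $0<\beta<\alpha-d/2$.

\begin{theorem}\label{schr}
Consider the prior \eqref{prior} with integer $\alpha>d$ such that
\begin{equation}\label{alpha}
\frac{\alpha}{2\alpha+d}\,(1+2\eta_*)>1,\qquad\text{where }\
\eta_*=\frac{\alpha-d}{\alpha+2-d/2}.
\end{equation}
Let $\theta_0,\psi\in C^\infty(\X)$, put $f_0=\phi\circ\theta_0$, and suppose
that $\psi$ and its derivatives of order at most two vanish on $\partial\X$.
Then \eqref{bvm} holds with
$v=\|\mathbb S_{f_0}[\psi/(u_{f_0}\phi'(\theta_0))]\|_2^2$.
\end{theorem}

Theorem 2.1 of \cite{MNP} assumes $\alpha\eta_*/(2\alpha+d)>1/3$. This forces
$\alpha>d$, and it implies \eqref{alpha} because $\eta_*<1$.

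\subsection{Gaussian approximation for non-Abelian $X$-ray transforms}

Let $\mathcal Z=M$ be the closed unit disk with Lebesgue measure. Let $\lambda$
be the uniform distribution on
$\X=\partial_+SM=\{(x,\omega)\in\partial M\times S^1:x\cdot\omega\le0\}$. Each
point of $\X$ gives an oriented chord $\Gamma(t)=x+t\omega$,
$0\le t\le\tau=-2x\cdot\omega$. Take $W=\so(n)$ and $V=\R^{n\times n}$ with the
Frobenius inner product. For $\theta\in\Theta=C(M,\so(n))$ solve
\[
\dot u_\theta+\theta(\Gamma(t))\,u_\theta=0,\qquad u_\theta(0)=\id,
\]
along each chord. The non-Abelian $X$-ray transform is
$\G(\theta)=C_\theta=u_\theta(\tau)^{-1}\in SO(n)$. Equivalently, $C_\theta$ is
the initial value of the solution that equals $\id$ at time $\tau$.

\begin{theorem}\label{pnt}
Consider the prior \eqref{prior} with integer $\alpha\ge7$, and let
$\theta_0,\psi\in C^\infty(M,\so(n))$. Let $\I$ be the linearisation
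\eqref{lin} of $\G$ at $\theta_0$. Then $\I^*\I$ is a bijection of
$C^\infty(M,\so(n))$, and \eqref{bvm} holds with
$v=\|\I(\I^*\I)^{-1}\psi\|_2^2$.
\end{theorem}

This contains \cite[Theorem 2.2]{MNP}, where $\alpha\ge9$ and $\theta_0$ has
compact support in the interior of $M$.

\section{BvM in general regression models}\label{general}

\subsection{Hypotheses}

Fix $\theta_0,\psi\in\Theta$. Inequalities involving $N$ are required only for
$N$ large. The first two conditions concern the forward map and the information
equation.

\begin{condition}\label{c1}
There is $C>0$ such that $\|\G(\theta)\|_\infty\le C$ and
$\|\G(\theta)-\G(\theta')\|_\infty\le C\|\theta-\theta'\|_\infty$ for all
$\theta,\theta'\in\Theta$.
\end{condition}

\begin{condition}\label{c2}
There are a linear map $\I:\Theta\to L^\infty(\X,V)$ and $h\in\Theta$ such that
$\langle\I\theta,\I h\rangle=\langle\theta,\psi\rangle$ for all
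$\theta\in\Theta$.
\end{condition}

We write
\[
v=\|\I h\|_2^2=\langle h,\psi\rangle,\qquad
\rho[k]=\|\G(\theta_0+k)-\G(\theta_0)-\I k\|_2
\]
for the limiting variance and the linearisation error. The other two conditions
concern the prior and the contraction of the posterior.

\begin{condition}\label{c3}
The prior $\Pi=\Pi_N$ is a centred Gaussian Borel probability measure on
$\Theta$, its RKHS $\HH$ contains $h$, and
$\sup_NE^{\Pi}\langle\theta,\psi\rangle^2<\infty$. For some $\bar d>0$ and
$\delta_N\in[N^{-1/2},1]$,
\[
\Pi\big(\|\G(\theta)-\G(\theta_0)\|_2\le\delta_N\big)\ge e^{-\bar dN\delta_N^2},
\qquad \delta_N\|h\|_{\HH}\to0.
\]
\end{condition}

\begin{condition}\label{c4}
There are measurable sets $\Theta_N\subset\Theta$ with
$\Pi(\Theta_N^c|D_N)=o_P(N^{-2})$, and numbers $r_N\ge N^{-1/2}$ and
$\sigma_N\ge0$, such that for each fixed $t\in\R$
\[
\sup_{\theta\in\Theta_N}\|\G(\theta)-\G(\theta_0)\|_2\le r_N,\qquad
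\sup_{\theta\in\Theta_N}\rho\big[\theta-\theta_0-th/\sqrt N\big]=O(\sigma_N),
\]
and
\begin{equation}\label{rates}
\sqrt N r_N^2+N\sigma_Nr_N\to0.
\end{equation}
\end{condition}

\subsection{The Bernstein--von Mises theorem}

The efficient centring is $\hat\Psi_N=\langle\theta_0,\psi\rangle+W_N/\sqrt N$,
where
\[
W_N=\frac1{\sqrt N}\sum_{i\le N}\big\langle Y_i-\G(\theta_0)(X_i),\,\I h(X_i)\big\rangle_V .
\]
Set $Z=Z(\theta)=\sqrt N(\langle\theta,\psi\rangle-\hat\Psi_N)$.

\begin{theorem}\label{main}
Under Conditions \ref{c1}--\ref{c4},
\begin{equation}\label{two}
d_{TV}\big(\mathcal L(Z|D_N),N(0,v)\big)=o_P(1)
\qquad\text{and}\qquad E^\Pi[Z|D_N]=o_P(1).
\end{equation}
Consequently \eqref{bvm} holds.
\end{theorem}

\subsection{Comparison with the original hypotheses}

The conclusions of \cite[Theorems 3.7 and 3.8]{MNP} are the first limit in
\eqref{two} and the two limits in \eqref{bvm}, with a metric for weak
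convergence in place of $d_{TV}$. Their Conditions 3.1--3.6 imply ours, as
follows.

Their Conditions 3.1--3.3 contain our Conditions \ref{c1} and \ref{c2}, with
$\I=\I_{\theta_0}$ and $h=\tilde\psi$. Their Condition 3.4 gives the small ball
bound, a uniform bound on $E^\Pi\|\theta\|_2^4$, and $\delta_N\to0$ with
$N^2e^{-N\delta_N^2}\to0$. Their Condition 3.6 includes $h\in\HH$ and
$\delta_N\|h\|_{\HH}\to0$. So our Condition \ref{c3} holds.

Their Condition 3.5 provides sets
$\Theta_N\subset\{\|\theta-\theta_0\|_\infty\le\bar\delta_N\}$, where
$\sqrt N\bar\delta_N\to\infty$, whose complements have posterior mass
$o_P(e^{-N\delta_N^2})$, hence $o_P(N^{-2})$. We take $r_N=C\bar\delta_N$. Their
Condition 3.6 gives the bound on $\rho$ and includes
\[
N\sigma_N\bar\delta_N\to0,\qquad
\sqrt N\bar\delta_N^2\int_0^1\sqrt{\log 2\mathcal N(\bar\delta_N^2\epsilon)}\,d\epsilon\to0,
\]
where $\mathcal N(\epsilon)$ is the $\epsilon$-covering number of $\Theta_N$ in
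the supremum norm. The integral is at least $\sqrt{\log2}$, so \eqref{rates}
holds. Their other entropy requirements and their regularisation space are not
needed.

\section{Proof of Theorem \ref{main}}\label{proof}

If $v=0$ then $\I h=0$ almost everywhere, so $\langle\cdot,\psi\rangle$ and $Z$
vanish and there is nothing to prove. Assume $v>0$. For a prior $\nu$ and a
function $F$ of $(\theta,D_N)$ we write
\[
\E^\nu F=E^N_{\theta_0}E^\nu[F|D_N]
\]
for its average over the posterior and then over the data.

\subsection{A bound for posterior averages}

\begin{lemma}\label{jensen}
Let $\nu$ be a probability measure on $\Theta$ that gives mass at least $e^{-k}$
to $B=\{\theta:\|\G(\theta)-\G(\theta_0)\|_2\le r\}$. Then for every measurable
$F\ge0$,
\[
\E^\nu F\le k+\frac{Nr^2}2+\log\int E^N_\theta e^{F(\theta,D_N)}\,d\nu(\theta).
\]
\end{lemma}

\begin{proof}
Let $p_\theta=e^{\ell_N(\theta)-\ell_N(\theta_0)}=dP^N_\theta/dP^N_{\theta_0}$.
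Jensen's inequality, first for the posterior and then for $\nu(\cdot|B)$, gives
\[
E^\nu[F|D_N]\le\log\int e^Fp_\theta\,d\nu-\log\int p_\theta\,d\nu
\le\log\int e^Fp_\theta\,d\nu+k-\int\log p_\theta\,d\nu(\theta|B).
\]
Take expectations under $P^N_{\theta_0}$. In the first term move the expectation
inside the logarithm, again by Jensen's inequality. In the last term use
$-E^N_{\theta_0}\log p_\theta=\frac N2\|\G(\theta)-\G(\theta_0)\|_2^2$.
\end{proof}

Suppose $\xi(\theta)$ has law $N(0,s^2)$ under $\Pi$. The lemma with $\nu=\Pi$,
$r=\delta_N$ and $F=\xi^2/(4s^2)$, for which $\int e^Fd\Pi=\sqrt2$, shows that
\begin{equation}\label{gauss}
\E^\Pi\xi^2\lesssim s^2N\delta_N^2 .
\end{equation}
(This is trivial if $s=0$.) Taking $\xi=\langle\theta,\psi\rangle$ and using
$E^N_{\theta_0}W_N^2=v$, we get $\E^\Pi Z^2\lesssim N^2$. By the
Cauchy--Schwarz inequality and Condition \ref{c4},
\begin{equation}\label{outside}
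E^\Pi\big[|Z|1_{\Theta_N^c}\big|D_N\big]\le
E^\Pi[Z^2|D_N]^{1/2}\,\Pi(\Theta_N^c|D_N)^{1/2}=o_P(1).
\end{equation}

\subsection{The Gaussian shift and its remainder}

For $t\in\R$ let $\theta_{(t)}=\theta-th/\sqrt N$, so that
$Z(\theta_{(t)})=Z(\theta)-tv$. The Cameron--Martin theorem
\cite[Theorem 2.6.13]{GN16} says that
$\int F\,d\Pi=\int F(\theta_{(t)})e^{Q_t(\theta)}d\Pi(\theta)$ for measurable
$F\ge0$, where
\[
Q_t(\theta)=\frac t{\sqrt N}\langle\theta,h\rangle_{\HH}-\frac{t^2}{2N}\|h\|_{\HH}^2
\]
and $\langle\theta,h\rangle_{\HH}$ has law $N(0,\|h\|^2_{\HH})$ under $\Pi$.
Applied to $Fe^{\ell_N}$, for fixed data, it gives
\begin{equation}\label{shift}
E^\Pi[F(\theta)|D_N]=E^\Pi\big[F(\theta_{(t)})e^{\Delta_t}\big|D_N\big],\qquad
\Delta_t=\ell_N(\theta_{(t)})-\ell_N(\theta)+Q_t(\theta).
\end{equation}
Define the remainder $R_t$ by
\begin{equation}\label{Rdef}
\Delta_t=tZ-t^2v/2+R_t .
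\end{equation}

\begin{proposition}\label{rem}
For each fixed $t\in\R$ we have $\E^\Pi\big[|R_t|1_{\Theta_N}\big]\to0$.
\end{proposition}

\begin{proof}
Constants may depend on $t$ but not on $N$ or $\theta$. Write $R_t=Q_t+L$ with
\[
L=\ell_N(\theta_{(t)})-\ell_N(\theta)-tZ+t^2v/2.
\]
By \eqref{gauss} and Condition \ref{c3},
$\E^\Pi|Q_t|\lesssim\delta_N\|h\|_{\HH}+\delta_N^2\|h\|^2_{\HH}\to0$.

To bound $L$, fix $\theta\in\Theta_N$ and put
\[
g=\G(\theta)-\G(\theta_0),\quad a=\G(\theta_{(t)})-\G(\theta),\quad
b=-t\,\I h/\sqrt N,\quad \varepsilon_i'=Y_i-\G(\theta)(X_i).
\]
Then $t^2v=N\|b\|_2^2$ and, using Condition \ref{c2} in the second line,
\begin{align*}
\ell_N(\theta_{(t)})-\ell_N(\theta)
 &=\sum_{i\le N}\Big(\langle\varepsilon_i',a(X_i)\rangle_V-\tfrac12|a(X_i)|_V^2\Big),\\
-tZ&=N\langle\I(\theta-\theta_0),b\rangle
 -\sum_{i\le N}\langle\varepsilon_i'+g(X_i),b(X_i)\rangle_V .
\end{align*}
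Let $q$ be the function $\frac12|a|_V^2+\langle g,b\rangle_V$ minus its
$\lambda$-mean. Adding up,
\begin{align*}
L&=\mu+\sum_{i\le N}\Big(\langle\varepsilon_i',(a-b)(X_i)\rangle_V-q(X_i)\Big),\\
\mu&=N\langle\I(\theta-\theta_0)-g,b\rangle-\tfrac N2\langle a-b,a+b\rangle .
\end{align*}
By Conditions \ref{c1} and \ref{c2}, the functions $a,b,q$ are $O(N^{-1/2})$ in
supremum norm. The function $a-b$ is the difference of the linearisation errors
at $\theta_{(t)}$ and at $\theta$. So Condition \ref{c4} gives
\[
\|a-b\|_2\lesssim\sigma_N,\qquad \|q\|_2\lesssim r_N/\sqrt N,\qquad
|\mu|\lesssim\sqrt N\sigma_N .
\]

Under $P^N_\theta$ the $\varepsilon_i'$ are standard normal and independent of
the $X_i$. Integrating them out,
\[
E^N_\theta e^{sL}=e^{s\mu}\Big(\int e^w d\lambda\Big)^N,\qquad
w=\tfrac12s^2|a-b|_V^2-sq .
\]
For $|s|\le\sqrt N$ the functions $s|a-b|_V$ and $sq$ are uniformly bounded, so
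$e^w-1-w\lesssim w^2\lesssim s^2(|a-b|_V^2+q^2)$. Put
$\kappa=\sqrt N\sigma_N+r_N$. As $q$ has mean zero, we obtain
$\int e^wd\lambda\le1+cs^2\kappa^2/N$ for a constant $c$. Using both signs of
$s$, and enlarging $c$,
\[
E^N_\theta e^{s|L|}\le2\exp(cs\kappa+cs^2\kappa^2),\qquad 0<s\le\sqrt N .
\]

Choose $s=\sqrt Nr_N/\kappa$, so that $s\le\sqrt N$ and
$s\kappa=\sqrt Nr_N\ge1$. Let $\nu=\Pi(\cdot|\Theta_N)$, which is defined for
large $N$ by Condition \ref{c4}. Lemma \ref{jensen} with $k=0$, $r=r_N$ and
$F=s|L|$ gives $s\,\E^\nu|L|\lesssim Nr_N^2$. The posterior for $\nu$ is
$\Pi(\cdot|D_N)$ conditioned on $\Theta_N$. Therefore
\[
\E^\Pi\big[|L|1_{\Theta_N}\big]\le\E^\nu|L|\lesssim\sqrt Nr_N\kappa
=N\sigma_Nr_N+\sqrt Nr_N^2\to0 .\qedhere
\]
\end{proof}

\subsection{Convergence of the posterior law and of its mean}

\emph{Tails.} By \eqref{Rdef} with $t=\pm1$ we have $|Z|\le U+S$, where
\[
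U=v/2+\Delta_1^++\Delta_{-1}^+,\qquad
S=(|R_1|+|R_{-1}|)1_{\Theta_N}+|Z|1_{\Theta_N^c}.
\]
Taking $F=1$ in \eqref{shift} shows that $e^{\Delta_t}$ has posterior mean one.
Since $(x^+)^2\le e^x$, it follows that $E^\Pi[U^2|D_N]\le c_0:=(2+v/2)^2$. Also
$E^\Pi[S|D_N]=o_P(1)$ by Proposition \ref{rem} and \eqref{outside}. Hence for
each $K>0$,
\begin{equation}\label{tails}
\Pi(|Z|>K|D_N)\le\frac{c_0}K+o_P(1),\qquad
E^\Pi\big[(|Z|-K)^+\big|D_N\big]\le\frac{c_0}K+o_P(1).
\end{equation}

\emph{Total variation.} Let $\gamma$ be the density of $N(0,v)$. Then
\eqref{Rdef} reads $\gamma(Z)e^{\Delta_t}=\gamma(Z-tv)e^{R_t}$. For a Borel set
$A\subset\R$ apply \eqref{shift} to $F=1_A(Z)\gamma(Z+tv)$, and integrate with
respect to $v\,dt$. This gives the exact formula
\begin{equation}\label{exact}
\Pi(Z\in A|D_N)=E^\Pi\Big[\int_\R1_A(Z-tv)\,\gamma(Z-tv)\,e^{R_t}\,v\,dt\,\Big|\,D_N\Big].
\end{equation}
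Without the factor $e^{R_t}$ the right side would be $\int_A\gamma$. Since
$1-e^x\le|x|\wedge1$,
\[
d_N:=d_{TV}\big(\mathcal L(Z|D_N),N(0,v)\big)
\le E^\Pi\Big[\int_\R\gamma(Z-tv)\,(|R_t|\wedge1)\,v\,dt\,\Big|\,D_N\Big].
\]
If $|Z|\le K$ and $|t|>2K/v$ then $|Z-tv|>K$. So
\[
E^N_{\theta_0}d_N\le\E^\Pi1_{\{|Z|>K\}}+\int_{|z|>K}\gamma(z)\,dz
+v\gamma(0)\int_{|t|\le2K/v}\E^\Pi\big[|R_t|\wedge1\big]\,dt .
\]
The last integrand is at most one, and it tends to zero for each $t$ by
Proposition \ref{rem} and $\E^\Pi1_{\Theta_N^c}\to0$. Let $N\to\infty$ and then
$K\to\infty$. Dominated convergence and \eqref{tails} give
$E^N_{\theta_0}d_N\to0$.

\emph{The mean.} The function $z\mapsto(-K)\vee z\wedge K$ has mean zero under
$N(0,v)$. So for every $K$,
\[
\big|E^\Pi[Z|D_N]\big|\le2Kd_N+E^\Pi\big[(|Z|-K)^+\big|D_N\big]\le c_0/K+o_P(1).
\]
This proves \eqref{two}. Finally,
\[
\sqrt N\langle\theta-\bar\theta_N,\psi\rangle=Z-E^\Pi[Z|D_N],\qquad
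\sqrt N\langle\bar\theta_N-\theta_0,\psi\rangle=W_N+E^\Pi[Z|D_N].
\]
Translates of $N(0,v)$ depend continuously on the shift in total variation, and
$W_N\to^dN(0,v)$ by the central limit theorem. Thus \eqref{bvm} holds. \qed

\section{Proofs for the Schr\"odinger equation and the $X$-ray transform}
\label{examples}

We verify Conditions \ref{c1}--\ref{c4}. The formulas for $\I$, and for $h$ in
the Schr\"odinger case, are those of \cite{N20,MNP19,MNP}, and we rederive them.

We use the following contraction theorem. Let the prior be \eqref{prior}, let
$\theta_0$ be smooth, and let $1\le\beta<\alpha-d/2$. Suppose that $\G$ is
uniformly bounded and that
$\|\G(\theta)-\G(\theta')\|_2\lesssim\|\theta-\theta'\|_2$. Then the small ball
bound in Condition \ref{c3} holds, and for $m$ large enough the sets
\begin{equation}\label{sets}
\Theta_N=\big\{\theta:\|\theta\|_{C^\beta}\le m,\
\|\G(\theta)-\G(\theta_0)\|_2\le m\delta_N\big\}
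\end{equation}
satisfy $\Pi(\Theta_N^c|D_N)=O_P(e^{-N\delta_N^2})$. For scalar models this is
the case $\kappa=0$ of \cite[Theorem 14 and Lemma 16]{GN20}, see also
\cite[Theorem 2.2.2]{N23}. For the $X$-ray transform it is
\cite[Lemmas 5.15, 5.16 and Theorem 5.19]{MNP19}.

We take $r_N=m\delta_N$. Since $\alpha>d/2$ we have $\sqrt Nr_N^2\to0$, and for
smooth $h$ also
$\delta_N\|h\|_{\HH}\lesssim\sqrt N\delta_N^2\|h\|_{H^\alpha}\to0$. The prior
variance of $\langle\theta,\psi\rangle$ is bounded because
$\sqrt N\delta_N\ge1$. In each example it therefore remains to show that $\G$ is
bounded and Lipschitz for $\|\cdot\|_2$ and $\|\cdot\|_\infty$, that Condition
\ref{c2} holds with a smooth $h$, and that we can choose $\sigma_N$ with
$N\sigma_N\delta_N\to0$.

\subsection{Proof of Theorem \ref{schr}}

\textbf{The forward map.} Let $\mathbb V_f$ be the inverse of $\mathbb S_f$ with
zero Dirichlet data. It is self-adjoint on $L^2$. By the energy estimate and the
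maximum principle it is bounded on $L^2$ and on $L^\infty$ uniformly in $f\ge0$,
and the $u_f$ are uniformly bounded and strictly positive on $\overline\X$ (see
\cite{GT} for the elliptic theory used here). The identity
\[
u_f-u_{f'}=\mathbb V_{f'}[(f-f')u_f]
\]
and the boundedness of $\phi'$ give both Lipschitz estimates. Put
$\chi=u_{f_0}\phi'(\theta_0)$, a smooth positive function on $\overline\X$, and
$\I k=\mathbb V_{f_0}[\chi k]$. For $f=\phi(\theta_0+k)$,
\[
u_f-u_{f_0}-\I k=\mathbb V_{f_0}\big[(f-f_0)(u_f-u_{f_0})
+u_{f_0}\big(f-f_0-\phi'(\theta_0)k\big)\big],
\]
so $\rho[k]\lesssim\|k\|_\infty^2$.

\textbf{The information equation.} Let
$h=\chi^{-1}\mathbb S_{f_0}\mathbb S_{f_0}[\psi/\chi]$, which is smooth. Both
$\psi/\chi$ and $\mathbb S_{f_0}[\psi/\chi]$ vanish on $\partial\X$. Hence
$\I h=\mathbb S_{f_0}[\psi/\chi]$ and
$\langle\I k,\I h\rangle=\langle\chi k,\psi/\chi\rangle=\langle k,\psi\rangle$.
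This also gives the formula for $v$.

\textbf{The rate.} By \eqref{alpha} we can choose a non-integer
$\beta\in(1,\alpha-d/2)$ and $2+d/2<s_0<s<\beta+2$ such that $\eta=1-s_0/s$
satisfies $N\delta_N^{1+2\eta}\to0$. For $\theta\in\Theta_N$ and
$f=\phi\circ\theta$, the Schauder estimates bound $u_f$ in
$C^{\beta+2}\subset H^s$. By Sobolev embedding and interpolation,
\[
\|u_f-u_{f_0}\|_{C^2}\lesssim\|u_f-u_{f_0}\|_{H^{s_0}}
\lesssim\|u_f-u_{f_0}\|_2^{\eta}\lesssim\delta_N^\eta .
\]
In particular $u_f$ is bounded away from zero for large $N$, uniformly on
$\Theta_N$. Since $f=\Delta u_f/(2u_f)$ and $\phi^{-1}$ is Lipschitz on
$\phi([-m,m])$, where we may assume $m\ge\|\theta_0\|_\infty$, we get
$\|\theta-\theta_0\|_\infty\lesssim\delta_N^\eta$. The shift $th/\sqrt N$ is of
smaller order, so we can take $\sigma_N=\delta_N^{2\eta}$. Then
$N\sigma_N\delta_N\to0$. \qed

\subsection{Proof of Theorem \ref{pnt}}

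\textbf{The forward map.} Describe a chord by its direction $\omega\in S^1$ and
its signed distance $p=x\cdot\omega^\perp$ from the origin. Then
\begin{equation}\label{measure}
d\lambda=\frac{d\omega\,dp}{2\pi^2\sqrt{1-p^2}},\qquad\tau=2\sqrt{1-p^2}.
\end{equation}
By Fubini's theorem $\int\tau\,(\int_\Gamma f)\,d\lambda=\frac2\pi\int_Mf$. With
H\"older's inequality on each chord this gives
\begin{equation}\label{Lq}
\Big\|\int_\Gamma|k|\Big\|_q\lesssim\|k\|_q,\qquad 2\le q\le\infty .
\end{equation}
Differentiating $u_\theta^{-1}u_{\theta'}$ along a chord shows that
\[
u_\theta(t)^{-1}-u_{\theta'}(t)^{-1}
=\Big(\int_0^tu_\theta^{-1}(\theta-\theta')u_{\theta'}\,ds\Big)u_{\theta'}(t)^{-1}.
\]
The matrices $u_\theta,u_{\theta'}$ are orthogonal, so this has norm at most
$\int_\Gamma|\theta-\theta'|$. At $t=\tau$ we obtain both Lipschitz estimates
from \eqref{Lq}, and $\G$ is clearly bounded. Put
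\begin{equation}\label{lin}
\I k=\Big(\int_0^\tau u_{\theta_0}^{-1}\,k\,u_{\theta_0}\,ds\Big)C_{\theta_0}.
\end{equation}
Then
$C_{\theta_0+k}-C_{\theta_0}-\I k
=\big(\int_0^\tau(u_{\theta_0+k}^{-1}-u_{\theta_0}^{-1})\,k\,u_{\theta_0}\,ds\big)C_{\theta_0}$
has norm at most $(\int_\Gamma|k|)^2$. So $\rho[k]\lesssim\|k\|_4^2$ by
\eqref{Lq}.

\textbf{The information equation.} On $E=\so(n)$ the map
$A(x)k=[\theta_0(x),k]$ is skew-symmetric, and
$w(t)k=u_{\theta_0}(t)^{-1}k\,u_{\theta_0}(t)$ solves $\dot w=wA$. In the
notation of Section \ref{xray} we thus have $\I k=(J_Ak)C_{\theta_0}$. Since
$C_{\theta_0}$ is orthogonal, $\I^*\I=J_A^*J_A$. By Theorem \ref{iso} this is a
bijection of $C^\infty(M,\so(n))$, and Condition \ref{c2} holds with
$h=(\I^*\I)^{-1}\psi$.

\textbf{The rate.} Take $\beta=5$ in \eqref{sets}. By the forward and stability
estimates \cite[Theorem 2.2 and Corollary 2.3]{MNP19}, uniformly over $\theta$
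in a bounded subset of $C^5$,
\[
\|C_\theta-C_{\theta_0}\|_{H^5}\lesssim1,\qquad
\|\theta-\theta_0\|_2\lesssim\|C_\theta-C_{\theta_0}\|_{H^1}.
\]
On $\Theta_N$, interpolation gives $\|\theta-\theta_0\|_2\lesssim\delta_N^{4/5}$,
and then
\[
\|\theta-\theta_0\|_4\lesssim\|\theta-\theta_0\|_{H^{1/2}}
\lesssim\|\theta-\theta_0\|_2^{9/10}\|\theta-\theta_0\|_{H^5}^{1/10}
\lesssim\delta_N^{18/25}.
\]
The shift is again of smaller order, so we can take
$\sigma_N=\delta_N^{36/25}$. For $\alpha\ge7$ we have $\delta_N\le N^{-7/16}$
and hence $N\sigma_N\delta_N\le N^{-27/400}\to0$. \qed

\section{Analytical results for the $X$-ray information operator}\label{xray}

\subsection{Main result}

Let $E$ be a finite-dimensional Euclidean space and $A$ a smooth field of
skew-symmetric endomorphisms of $E$ on the disk $M$. The attenuated $X$-ray
transform is
\[
J_Af=\int_0^\tau w(t)f(\Gamma(t))\,dt,\qquad
\dot w=wA(\Gamma(t)),\quad w(0)=\id .
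\]
The maps $w(t)$ are orthogonal, so $J_A:L^2(M,E)\to L^2_\lambda(\partial_+SM,E)$
is bounded by \eqref{Lq}.

\begin{theorem}\label{iso}
The operator $J_A^*J_A$ is a bijection of $C^\infty(M,E)$.
\end{theorem}

The case $A=0$ is in \cite{M20}, and the case of compactly supported $A$ is
\cite[Theorem 6.4]{MNP}. Like the latter proof, ours uses the injectivity
theorem of Paternain, Salo and Uhlmann \cite[Theorem 1.3]{PSU12}. Applied with
zero connection and Higgs field $A$, it states that
\begin{equation}\label{inj}
f\in C^\infty(M,E),\quad J_Af=0\qquad\Longrightarrow\qquad f=0 .
\end{equation}
For $A=0$ the eigenfunctions of $J_A^*J_A$ are the Zernike polynomials, which
are classically known to be circle-invariant spherical harmonics on $S^3$ (see,
e.g., \cite{F75}). This suggests the following lift, although we make no use of
the polynomials.

\subsection{Lifting to the three-sphere}

Write points of $S^3\subset\R^2\times\mathbb C$ as
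$\mathbf x=(x,\sqrt{1-|x|^2}\,e^{i\vartheta})$ and let $\pr(\mathbf x)=x\in M$.
The surface measure is $d\mathbf x=dx\,d\vartheta$. The circle acts on $S^3$
isometrically by translating $\vartheta$.

The smooth invariant functions on $S^3$ are exactly the functions $f\circ\pr$
with $f\in C^\infty(M)$. Indeed, let $f\circ\pr$ be smooth. Then $f$ is clearly
smooth in the interior. On the two-sphere $\{(x,z):z\in\R\}\cap S^3$ the pair
$(\arg x,z)$ gives coordinates near $z=0$, in which $f\circ\pr$ is even in $z$.
By Whitney's theorem on even functions \cite{W43} it is a smooth function of
$\arg x$ and $z^2=1-|x|^2$, and these are coordinates on $M$ up to the boundary.

\begin{lemma}\label{lift}
There is $B\in C^\infty(M\times M,\mathrm{End}\,E)$ with $B(x,x)=\id$ and
$B(x,y)^T=B(y,x)$ such that the operator
\[
\mathcal KF(\mathbf x)=\frac1{\pi^3}\int_{S^3}
\frac{B(x,y)}{|\mathbf x-\mathbf y|^2}\,F(\mathbf y)\,d\mathbf y
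\]
satisfies $\mathcal K(f\circ\pr)=(J_A^*J_Af)\circ\pr$ for all
$f\in C^\infty(M,E)$.
\end{lemma}

\begin{proof}
Let $x=p\omega^\perp+s\omega$ and $y=p\omega^\perp+t\omega$ lie on one chord,
with time now measured from its midpoint. Iterating $\dot w=wA$ gives
$w(s)^{-1}w(t)=\sum_{j\ge0}(t-s)^jB_j(x,y)$, where $B_0=\id$ and
\[
B_j(x,y)=\int_{0<u_1<\dots<u_j<1}A\big(x+u_1(y-x)\big)\cdots A\big(x+u_j(y-x)\big)\,du .
\]
The two orientations of the chord give $t-s=\pm|x-y|$. The average of
$w(s)^{-1}w(t)$ over them is therefore
\[
B(x,y)=\sum_{j\ge0}|x-y|^{2j}B_{2j}(x,y).
\]
This is smooth on $M\times M$, because only even powers of $|x-y|$ occur and
$\|B_j\|_{C^l}\le C_l^j/j!$ for each $l$ and all $j\ge1$. Clearly $B(x,x)=\id$,
and $B(x,y)^T=B(y,x)$ since $w$ is orthogonal.

For $f,f'\in C^\infty(M,E)$,
\[
\langle J_Af',J_Af\rangle
=\int\!\!\iint\big\langle f'(x),w(s)^{-1}w(t)f(y)\big\rangle_E\,ds\,dt\,d\lambda .
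\]
Off the diagonal, the map $(\omega,p,s,t)\mapsto(x,y)$ is two-to-one, with one
preimage for each orientation. It satisfies
$dx\,dy=|x-y|\,d\omega\,dp\,ds\,dt$ and $|p|\,|x-y|=|\det(x,y)|$. So by
\eqref{measure},
\begin{equation}\label{kernel}
J_A^*J_Af(x)=\frac1{\pi^2}\int_M\frac{B(x,y)f(y)}{\sqrt{|x-y|^2-\det(x,y)^2}}\,dy .
\end{equation}
Put $a=1-x\cdot y$ and $b=\sqrt{(1-|x|^2)(1-|y|^2)}$. Expanding both sides shows
that $|x-y|^2-\det(x,y)^2=a^2-b^2$. If $\mathbf x,\mathbf y$ lie over $x,y$ at
angles $\vartheta,\vartheta'$, then
$|\mathbf x-\mathbf y|^2=2(a-b\cos(\vartheta-\vartheta'))$, whence
\[
\int_0^{2\pi}\frac{d\vartheta'}{|\mathbf x-\mathbf y|^2}=\frac{\pi}{\sqrt{a^2-b^2}} .
\]
Substituting this in \eqref{kernel} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{iso}}

The kernel of $\mathcal K$ is smooth off the diagonal. In stereographic
coordinates $z\in\R^3$ we have
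$|\mathbf x-\mathbf y|^2=4|z-z'|^2/((1+|z|^2)(1+|z'|^2))$. So there the kernel
is $\tilde B(z,z')|z-z'|^{-2}$, where $\tilde B$ is smooth and $\tilde B(z,z)$
is a positive multiple of $\id$. The Fourier transform of $|z|^{-2}$ on $\R^3$
is $2\pi^2|\xi|^{-1}$. Hence $\mathcal K$ is an elliptic pseudodifferential
operator of order $-1$ on $S^3$. It is symmetric on $L^2$ and commutes with the
circle action.

A symmetric elliptic pseudodifferential operator on a closed manifold has a null
space consisting of smooth functions, and it maps the smooth functions onto the
smooth functions orthogonal to that null space \cite[Theorem 19.2.1]{H}. In
particular $\mathcal K$ preserves smooth invariant functions, so by Lemma
\ref{lift} the operator $J_A^*J_A$ preserves $C^\infty(M,E)$. It is injective
there by \eqref{inj} and $\langle J_A^*J_Af,f\rangle=\|J_Af\|_2^2$. Thus
$\ker\mathcal K$ contains no non-zero invariant function.

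Let $\psi\in C^\infty(M,E)$. If $F\in\ker\mathcal K$, its average $\bar F$ over
the circle action is an invariant element of $\ker\mathcal K$, and so vanishes.
Therefore $\langle\psi\circ\pr,F\rangle=\langle\psi\circ\pr,\bar F\rangle=0$. It
follows that $\mathcal KH=\psi\circ\pr$ for some smooth $H$. Its average
$\bar H$ solves the same equation and equals $h\circ\pr$ with
$h\in C^\infty(M,E)$. By Lemma \ref{lift}, $J_A^*J_Ah=\psi$. \qed

\end{document}
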